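# Automorphisms of the k-curve graph for every k and every surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-curve graph of a surface $S$ joins two curves when they intersect at most $k$ times. Agrawal, Aougab, Chandran, Loving, Oakley, Shapiro and Xiao proved that its automorphisms are induced by homeomorphisms when $|\chi(S)|\ge k+512$. We prove this for every $k\ge1$ and every orientable surface of finite type on which the graph has an edge. We also prove two general rigidity theorems for graphs of curves. They settle the remaining cases of Schmutz Schaller's conjecture on the systolic complex, and they determine the automorphism group of the exact $k$-curve graph in every genus at least two.

## 1. Introduction

Let $S=S_{g,p}$ be a connected orientable surface of genus $g$ with $p$ punctures. Boundary components are treated as punctures. Put $\xi(S)=3g-3+p$. A *curve* is an isotopy class of essential, nonperipheral simple closed curves, and $i(\cdot,\cdot)$ is geometric intersection number. We write $\mathrm{Mod}(S)$ and $\mathrm{Mod}^\pm(S)$ for the mapping class group and the extended mapping class group. Both may permute punctures.

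The *$k$-curve graph* $\mathcal C_k(S)$ has the curves as vertices, with distinct curves $a,b$ adjacent when $i(a,b)\le k$. Thus $\mathcal C_0(S)$ is the curve graph $\mathcal C(S)$. We denote its path metric by $d$.

### Previous results

Ivanov [Iv2], Korkmaz [Ko] and Luo [Lu] determined $\mathrm{Aut}\,\mathcal C(S)$. Margalit asked about general $k$ [Ma, Question 7.4(3)]. The best previous result known to me is that of Agrawal et al. [A+, Theorem 1.1]: the map $\mathrm{Mod}^\pm(S)\to\mathrm{Aut}\,\mathcal C_k(S)$ is an isomorphism if
$$|\chi(S)|\ge k+512.$$
They also state that the bound is unnecessary for $k=1$. On any fixed surface, this leaves all but finitely many $k$ open. The torus case was raised by Gaster, Lopez, Rexer, Riell and Xiao [G+, §1].

Three related families of graphs have been studied. Call a curve *outer* if it bounds a twice-punctured disc.

* The *systolic complex* $\mathcal{SC}(S)$ has the nonseparating and the outer curves as vertices. Two nonseparating curves are adjacent if they meet at most once. Any other two vertices are adjacent if they meet at most twice. Schmutz Schaller [Sch] conjectured that its automorphisms are induced by homeomorphisms. This is proved in [A+, Theorem 1.2], with $S_{0,5}$, $S_{1,2}$ and $S_{1,3}$ left open.
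* The graph $\mathcal N_k(S)$ is the subgraph of $\mathcal C_k(S)$ induced on nonseparating curves. Its automorphisms were determined for $k=0$ in [Ir] and for $k=1$ in [A+, Theorem 1.3].
* The *exact $k$-curve graph* $\mathcal E_k(S)$, for $k\ge1$, joins curves with $i(a,b)=k$. Its vertices are all curves if $k$ is even, and the nonseparating curves if $k$ is odd, since separating curves would then be isolated. The case $k=1$ is treated in [Sch]. For general $k$ and $g\ge2$, both its connectivity and its automorphism group are left open in [G+, §1].

### New results

Let $Z(S)\le\mathrm{Mod}^\pm(S)$ be the subgroup fixing every curve. It is $\mathbb Z/2$ for $S_{1,0},S_{1,1},S_{1,2},S_{2,0}$, it is $(\mathbb Z/2)^2$ for $S_{0,4}$, and it is trivial for every other surface that contains a curve (see [Lu, §1]).

**Theorem A.** *Let $k\ge1$ and suppose that $\mathcal C_k(S)$ has an edge. Then the natural map*
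$$\mathrm{Mod}^\pm(S)/Z(S)\longrightarrow \mathrm{Aut}\,\mathcal C_k(S)$$
*is an isomorphism.*

The hypothesis excludes only spheres with at most three punctures, which have no curves, and the infinite edgeless graph $\mathcal C_1(S_{0,4})$, for which the conclusion fails. So the theorem is optimal. It includes $S_{1,2}$, where the statement for $k=0$ is false.

A *graph of curves* is a simple graph $X$ whose vertices form a nonempty set of curves, and whose vertex and edge sets are preserved by some finite-index subgroup $\Gamma\le\mathrm{Mod}(S)$. We call $X$ a *coarse curve graph* if it is connected and the inclusion of its vertex set, with the path metric $d_X$, into $\mathcal C(S)$ is a quasi-isometry.

**Theorem B.** *Let $\xi(S)\ge2$. Every isomorphism between two coarse curve graphs on $S$ is the restriction of a unique automorphism of $\mathcal C(S)$.*

The next theorem has no quasi-isometry hypothesis, and its proof is independent of Theorem B.

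**Theorem C.** *Let $g\ge2$. Let $X$ be a connected graph of curves whose vertex set is the set of nonseparating curves. Suppose that the intersection numbers of adjacent vertices are bounded. Then every automorphism of $X$ is induced by a homeomorphism of $S$.*

**Corollary D.** *The natural map $\mathrm{Mod}^\pm(S)/Z(S)\to\mathrm{Aut}\,X$ is an isomorphism in each of the following cases:*

1. *$X=\mathcal{SC}(S)$ and $\xi(S)\ge2$;*
2. *$X=\mathcal N_k(S)$ or $X=\mathcal E_k(S)$, with $g\ge2$ and $k\ge1$;*
3. *$X=\mathcal E_k(S)$, with $k$ even, $\xi(S)\ge2$ and $S\ne S_{1,2}$.*

**Corollary E.** *Let $\xi(S),\xi(S')\ge4$. Then $\mathcal C_k(S)\cong\mathcal C_l(S')$ if and only if $S$ and $S'$ are homeomorphic and either $k=l$, or the genus is zero and $\lfloor k/2\rfloor=\lfloor l/2\rfloor$.*

We do not treat graphs of nonseparating curves in genus one.

### Method

By the quasi-isometric rigidity theorem of Rafi and Schleimer [RS], an automorphism of $\mathcal C_k(S)$ is a bounded distance from an automorphism of $\mathcal C(S)$. As [A+] point out, this leaves the possibility of nontrivial automorphisms that move every vertex a bounded distance. We rule these out. They form a normal subgroup with bounded orbits, and an orbit containing two different curves would be preserved by a pseudo-Anosov class.

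In complexity one, quasi-isometric rigidity fails, and we count lattice points instead. For Theorem C we detect disjointness by comparing the path metrics obtained after deleting one or two vertices. The use of subsurface projections to force short paths through specified curves goes back to [MM2] and also appears in [A+].

## 2. Background

We say that curves $a,b$ are *disjoint* if $i(a,b)=0$, allowing $a=b$. Otherwise they *cross*. A *multicurve* is a nonempty set of pairwise disjoint curves. The Dehn twist about $e$ is $T_e$, and $\Gamma_a$ is the stabilizer of $a$ in $\Gamma$.

We use the following known results, for $\xi(S)\ge2$.

**(F1)** [Iv2, Ko, Lu] If $S\ne S_{1,2}$, every automorphism of $\mathcal C(S)$ is induced by a homeomorphism. For $S_{1,2}$, the induced automorphisms are exactly those preserving the set of separating curves, and they form a subgroup of index five.

**(F2)** [MM1, Kl] The graph $\mathcal C(S)$ is connected and Gromov hyperbolic, and pseudo-Anosov classes have unbounded orbits in it. Its Gromov boundary is the space of ending laminations, and in particular is infinite. The same holds for the Farey graph of $S_{0,4}$.

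**(F3)** [RS, Theorems 7.1 and 1.2] Every quasi-isometry of $\mathcal C(S)$ is a bounded distance from an automorphism. Surfaces of complexity at least four with quasi-isometric curve graphs are homeomorphic.

**(F4)** [Iv1, Corollary 7.14] An infinite subgroup of $\mathrm{Mod}(S)$ contains a pseudo-Anosov class or preserves a multicurve.

**(F5)** [FM, Proposition 3.4] For curves $a,b,e$ and $n\in\mathbb Z$,
$$\bigl|\,i(T_e^na,b)-|n|\,i(e,a)\,i(e,b)\,\bigr|\le i(a,b).$$
In particular, if $e$ crosses $a$, the curves $T_e^na$ are pairwise distinct.

**(F6)** For each $B$, the ordered pairs of curves with $i(a,b)\le B$ fall into finitely many orbits under any finite-index subgroup of $\mathrm{Mod}(S)$. This is the change of coordinates principle [FM, §1.3]. In particular, $d(a,b)$ is bounded in terms of $i(a,b)$.

**Lemma 2.1.** *Let $\sigma$ be a multicurve and $c\notin\sigma$ a curve. Some curve $e$ crosses $c$ and is disjoint from every component of $\sigma$. Consequently, if $\Gamma\le \mathrm{Mod}(S)$ has finite index, then $c$ has infinite orbit under the subgroup of $\Gamma$ fixing each component of $\sigma$.*

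*Proof.* If $c$ crosses a component of $\sigma$, let $e$ be that component. Otherwise $c$ is essential and nonperipheral in a component of $S\setminus\sigma$, so it crosses some curve $e$ in that component. A nonzero power of $T_e$ lies in $\Gamma$, and (F5) gives the last assertion. ∎

## 3. Coarse curve graphs

Throughout this section $\xi(S)\ge2$.

**Proposition 3.1.** *Let $X$ be a coarse curve graph. If $f\in\mathrm{Aut}\,X$ and $\sup_v d_X(v,fv)<\infty$, then $f$ is the identity.*

*Proof.* The automorphisms of bounded displacement form a normal subgroup $K$ of $\mathrm{Aut}\,X$.

*Step 1: the orbits of $K$ are bounded.* This is a standard argument about hyperbolic spaces. Write
$$(x|y)_o=\tfrac12\bigl(d_X(o,x)+d_X(o,y)-d_X(x,y)\bigr).$$
The graph $X$ is quasi-isometric to $\mathcal C(S)$, so by (F2) there is $\delta\ge0$ such that
$$(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta \tag{1}$$
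for all vertices $o,x,y,z$.

Fix a vertex $o$. The boundary of $X$ has at least three points. Hence there is a constant $B$ such that, for every $r$, there are vertices $x_1,x_2,x_3$ at distance at least $r$ from $o$ with $(x_j|x_l)_o\le B$ for $j\ne l$.

Let $f\in K$ have displacement at most $D$. Put $o'=fo$ and $t=d_X(o,o')$, and choose $x_1,x_2,x_3$ for $r=2t+D$. For each $j$,
$$(x_j|fx_j)_{o'}\ge d_X(o',x_j)-D\ge t,\qquad (x_j|o')_o+(x_j|o)_{o'}=t.$$
By the second relation, there are indices $j\ne l$ for which one of the following holds.

* Both $(x_j|o')_o$ and $(x_l|o')_o$ are at least $t/2$. Then (1) gives $B\ge t/2-\delta$.
* Both $(x_j|o)_{o'}$ and $(x_l|o)_{o'}$ are at least $t/2$. Then consecutive terms of the sequence $fx_j,x_j,o,x_l,fx_l$ have product at least $t/2$ at $o'$. Applying (1) three times gives
$$B\ge(x_j|x_l)_o=(fx_j|fx_l)_{o'}\ge t/2-3\delta.$$

Thus $d_X(o,fo)\le 2B+6\delta$, independently of $f\in K$.

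*Step 2: the orbits of $K$ are points.* Let $\Gamma\le\mathrm{Mod}(S)$ be a finite-index subgroup preserving $X$. Suppose that $a$ and $b$ lie in the same orbit $O=Ka=Kb$. Since $K$ is normal, $h(Kv)=K(hv)$ for every $h\in\Gamma$ and every vertex $v$. Hence both $\Gamma_a$ and $\Gamma_b$ preserve $O$, and so does
$$H=\langle\Gamma_a,\Gamma_b\rangle.$$

By Step 1, $O$ is bounded in $\mathcal C(S)$. So $H$ contains no pseudo-Anosov class, by (F2). It is infinite, because it contains a nonzero power of $T_a$. By (F4), $H$ preserves a multicurve. A component $c$ of this multicurve has finite orbit under $\Gamma_a$, so $c=a$ by Lemma 2.1. Likewise $c=b$. Thus $a=b$. ∎

**Proof of Theorem B.** Let $f:X\to X'$ be an isomorphism, and let $V$ be the vertex set of $X$. Precomposing $f$ with a nearest-point map $\mathcal C(S)\to V$ gives a quasi-isometry of $\mathcal C(S)$. By (F3) there are $\phi\in\mathrm{Aut}\,\mathcal C(S)$ and $C\ge0$ such that
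$$d(fv,\phi v)\le C\qquad(v\in V).$$

Let $G,G'\le\mathrm{Aut}\,\mathcal C(S)$ be the images of finite-index subgroups of $\mathrm{Mod}(S)$ preserving $X$ and $X'$. They have finite index by (F1). So does $\Lambda=G\cap\phi^{-1}G'\phi$.

Let $h\in\Lambda$ and put $h'=\phi h\phi^{-1}$. For $v\in V$,
$$d(h'fv,fhv)\le d(h'fv,h'\phi v)+d(\phi hv,fhv)\le2C.$$
Since $X'$ is a coarse curve graph, $d_{X'}(h'fv,fhv)$ is also bounded. Therefore the automorphism $(fh)^{-1}h'f$ of $X$ has bounded displacement. By Proposition 3.1, $h'f=fh$. Equivalently,
$$h(\phi^{-1}fv)=\phi^{-1}f(hv)\qquad(h\in\Lambda,\ v\in V). \tag{2}$$

Suppose that $w=\phi^{-1}fv$ differs from $v$. By Lemma 2.1, some curve $e$ is disjoint from $v$ and crosses $w$. A nonzero power of $T_e$ acts as an element of $\Lambda$. This element fixes $v$ and moves $w$, contradicting (2). Hence $f=\phi|_V$.

For uniqueness, an automorphism of $\mathcal C(S)$ that fixes a coarsely dense set pointwise has bounded displacement. It is trivial by Proposition 3.1 applied to $\mathcal C(S)$. ∎

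The next lemma makes the hypothesis of Theorem B easy to check.

**Lemma 3.2.** *Let $X$ be a graph of curves whose vertex set $V$ contains all nonseparating curves and all outer curves. Suppose that*

* *adjacent vertices are at bounded distance in $\mathcal C(S)$, and*
* *any two disjoint vertices lie in the same component of $X$.*

*Then $X$ is a coarse curve graph.*

*Proof.* Let $\mathcal C_V$ be the subgraph of $\mathcal C(S)$ induced on $V$. For a curve $c$, let $V(c)$ be the set of vertices disjoint from $c$.

If $c\in V$, then $c\in V(c)$. If $c\notin V$, then $c$ separates, and each side either has positive genus or is a disc with at least three punctures. So each side contains a vertex. In both cases $V(c)$ is nonempty and has diameter at most $2$ in $\mathcal C_V$. In particular, $V$ is $1$-dense in $\mathcal C(S)$.

If $c,c'$ are distinct and disjoint, then $V(c)\cap V(c')\neq\emptyset$. Indeed, take $c$ itself if $c\in V$, and otherwise take a vertex on the side of $c$ not containing $c'$. Applying this along a geodesic of $\mathcal C(S)$ gives
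$$d_{\mathcal C_V}(a,b)\le 2d(a,b)+2\qquad(a,b\in V).$$

By the second hypothesis and (F6), disjoint vertices are at $d_X$-distance at most some constant $M$. Thus $d_X\le M(2d+2)$ on $V$. The first hypothesis bounds $d$ by a constant multiple of $d_X$. ∎

By Lemma 3.2 and (F6), both $\mathcal C_k(S)$ and $\mathcal{SC}(S)$ are coarse curve graphs.

## 4. Proof of Theorem A

Let $\mathcal F_{\le k}$ be the graph whose vertices are the primitive vectors of $\mathbb Z^2$ up to sign, with distinct vertices $a,b$ adjacent when $|\det(a,b)|\le k$. So $\mathcal F_{\le1}$ is the Farey graph and $\mathcal F_{\le0}$ is edgeless. The usual description of curves by slopes gives
$$\mathcal C_k(S_{1,0})=\mathcal C_k(S_{1,1})=\mathcal F_{\le k},\qquad \mathcal C_k(S_{0,4})=\mathcal F_{\le\lfloor k/2\rfloor}.$$

**Lemma 4.1.** *For $k\ge1$, $\mathrm{Aut}\,\mathcal F_{\le k}=\mathrm{PGL}_2(\mathbb Z)$. The graphs $\mathcal F_{\le k}$, $k\ge0$, are pairwise nonisomorphic.*

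*Proof.* Let $k\ge1$ and $Q=\mathbb Z^2\cap[-k,k]^2$. Let $n_k$ be the number of lines through the origin that contain a nonzero point of $Q$. For distinct vertices $a,b$, let $\nu(a,b)$ be the number of vertices within distance $1$ of both. We claim that
$$\nu(a,b)\le n_k,\quad\text{with equality if and only if }|\det(a,b)|=1.$$

The map $v\mapsto(\det(a,v),\det(b,v))$ identifies $\mathbb Z^2$ with a sublattice $L\le\mathbb Z^2$ of index $|\det(a,b)|$. Under this identification, $\nu(a,b)$ counts the lines through the origin that contain a nonzero point of $L\cap Q$. This proves the inequality, and proves equality when $L=\mathbb Z^2$.

Conversely, suppose equality holds. A primitive vector of sup norm $k$ and its negative are the only nonzero points of $Q$ on their line. So every such vector lies in $L$. In particular, $L$ contains
$$(k,1)-(k,-1)=(0,2),\qquad (k,k-1)-(k-1,k)=(1,-1),\qquad (k,k-1).$$
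The first two vectors generate the lattice of vectors with even coordinate sum. The third has odd coordinate sum. Hence $L=\mathbb Z^2$, proving the claim.

It follows that every automorphism of $\mathcal F_{\le k}$ preserves the Farey graph, whose automorphism group is $\mathrm{PGL}_2(\mathbb Z)$. Conversely, this group preserves $|\det|$.

Finally, $n_k=\max\nu$ is an isomorphism invariant. It increases strictly with $k$, because $(k+1,1)$ spans a new line. ∎

**Proof of Theorem A.** The map is injective by the definition of $Z(S)$. We prove that it is surjective.

For $S_{1,0}$, $S_{1,1}$ and $S_{0,4}$, use Lemma 4.1. On these surfaces every element of $\mathrm{PGL}_2(\mathbb Z)$ is induced by a homeomorphism.

Let $\xi(S)\ge2$ and $f\in\mathrm{Aut}\,\mathcal C_k(S)$. By Theorem B, $f$ is an automorphism of $\mathcal C(S)$. So (F1) finishes the proof unless $S=S_{1,2}$.

On $S_{1,2}$, let $P(c)$ be the subgraph of $\mathcal C_k(S)$ induced on the curves that are disjoint from $c$ and distinct from it. Then $f$ restricts to an isomorphism $P(c)\to P(fc)$.

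* If $c$ separates, these are the curves of a one-holed torus, so $P(c)\cong\mathcal F_{\le k}$.
* If $c$ does not separate, they are the curves of a four-holed sphere, so $P(c)\cong\mathcal F_{\le\lfloor k/2\rfloor}$.

Since $k\ge1$, these two graphs are not isomorphic, by Lemma 4.1. Hence $f$ preserves the set of separating curves, and (F1) applies. ∎

**Proof of Corollary E.** An isomorphism $\mathcal C_k(S)\to\mathcal C_l(S')$ gives a quasi-isometry of curve graphs. By (F3) we may assume that $S=S'$. By Theorem B and (F1), the isomorphism is induced by a homeomorphism, so it preserves intersection numbers. Thus the two graphs are isomorphic exactly when they have the same edges. The intersection numbers that occur are all nonnegative integers if $g\ge1$, and all even nonnegative integers if $g=0$. The statement follows. ∎

## 5. Graphs of nonseparating curves

We need three more known results. A *cut system* is a set of $g$ distinct, pairwise disjoint curves with connected complement. An *elementary move* passes from one cut system to another by replacing a curve $x$ with a curve $y$ such that $i(x,y)=1$. Every nonseparating curve belongs to a cut system.

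**(F7)** [HT, Wa] For $g\ge1$, any two cut systems are joined by a sequence of elementary moves.

**(F8)** [Ir] For $g\ge2$, every automorphism of $\mathcal N_0(S)$ is induced by a homeomorphism.

**(F9)** [Ne] No group is a finite union of cosets of subgroups of infinite index.

For the rest of this section, $X$ is as in Theorem C, and $\Gamma\le\mathrm{Mod}(S)$ is a finite-index subgroup preserving it. For a set $F$ of vertices, $X\setminus F$ is the graph obtained by deleting them.

**Lemma 5.1.** *If $F$ consists of one vertex, or of two crossing vertices, then $X\setminus F$ is connected.*

*Proof.* (i) *Disjoint vertices $x,y\notin F$ lie in the same component.* Choose a path $P$ from $x$ to $y$ in $X$, and put $H=\Gamma_x\cap\Gamma_y$. By Lemma 2.1, every element of $F$ has infinite $H$-orbit. So the set of $h\in H$ with $hP\cap F\ne\emptyset$ is a finite union of cosets of subgroups of infinite index. By (F9), some translate $hP$ avoids $F$. It still joins $x$ to $y$.

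(ii) *Vertices $x,y\notin F$ with $i(x,y)=1$ lie in the same component.* The complement of a regular neighbourhood of $x\cup y$ has genus $g-1\ge1$, so it contains infinitely many nonseparating curves. Choose one outside $F$ and apply (i) twice.

(iii) A cut system $\sigma$ has at least two curves, and at most one of them is in $F$. By (i), the nonempty set $\sigma\setminus F$ lies in a single component $W(\sigma)$ of $X\setminus F$.

Let an elementary move $\sigma\to\sigma'$ replace $x$ with $y$, and choose $c\in\sigma\cap\sigma'$. If $c\notin F$, then $W(\sigma)=W(\sigma')$. If $c\in F$, then $x,y\notin F$, because they are disjoint from $c$ and distinct from it. In that case (ii) gives $W(\sigma)=W(\sigma')$.

By (F7), $W(\sigma)$ does not depend on $\sigma$. Every vertex belongs to a cut system, so the lemma follows. ∎

Write $d_a$ and $d_{ab}$ for the path metrics of $X\setminus\{a\}$ and $X\setminus\{a,b\}$, allowing the value $\infty$.

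**Definition.** A pair $\{a,b\}$ of distinct vertices is a *gate* if, for some integer $L$,
$$\sup\{\,d_{ab}(x,y)\;:\;x,y\notin\{a,b\},\ d_a(x,y)\le L,\ d_b(x,y)\le L\,\}=\infty.$$

This definition uses only the abstract graph, so automorphisms of $X$ take gates to gates.

**Lemma 5.2.** *If $a$ and $b$ cross, then $\{a,b\}$ is not a gate.*

*Proof.* Let $T\in\Gamma$ be a nonzero power of $T_a$. It commutes with every element of $\Gamma_a$.

*Claim. For each $n\ge0$ there is $M_n<\infty$ such that $d_{ab}(u,T^nu)\le M_n$ whenever $u$ is adjacent to $a$ and $b\notin\{u,T^nu\}$.*

By (F6), the neighbours of $a$ fall into finitely many $\Gamma_a$-orbits. For a representative $u_0$ of each orbit, use Lemma 5.1 to choose a path from $u_0$ to $T^nu_0$ in $X\setminus\{a\}$. For each vertex $c$ of this path that crosses $a$ and is not an endpoint, use Lemma 5.1 again to choose a path with the same endpoints in $X\setminus\{a,c\}$. We have chosen finitely many paths. Let $M_n$ be their greatest length.

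Now let $u=hu_0$, with $h\in\Gamma_a$, be as in the claim. The curve $h^{-1}b$ crosses $a$ and differs from $u_0$ and $T^nu_0$. So one of the paths chosen for $u_0$ avoids both $a$ and $h^{-1}b$. Its image under $h$ joins $u$ to $T^nu$ in $X\setminus\{a,b\}$. This proves the claim.

Suppose that $x,y\notin\{a,b\}$ satisfy $d_a(x,y)\le L$ and $d_b(x,y)\le L$. Let $P$ be a shortest path from $x$ to $y$ in $X\setminus\{b\}$. If $P$ avoids $a$, then $d_{ab}(x,y)\le L$. Otherwise $P$ visits $a$ exactly once, and has the form
$$x,\dots,u,a,w,\dots,y.$$

There is a walk $Q$ from $u$ to $w$ in $X\setminus\{a\}$ of length at most $2L$. It follows $P$ back to $x$, takes a shortest path to $y$ in $X\setminus\{a\}$, and follows $P$ back to $w$.

The curves $T^{-n}b$ are pairwise distinct, and $Q$ has at most $2L+1$ vertices. So $T^nQ$ avoids $b$ for some $n$ with $0\le n\le2L+1$. It also avoids $a$, since $T$ fixes $a$.

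Join $x$ to $u$ along $P$, then $u$ to $T^nu$ by the claim, then $T^nu$ to $T^nw$ along $T^nQ$. Finally join $T^nw$ to $w$ by the claim, and $w$ to $y$ along $P$. This gives
$$d_{ab}(x,y)\le3L+2\max_{0\le n\le2L+1}M_n,$$
a bound independent of $x$ and $y$. ∎

**Lemma 5.3.** *If $a,b$ are distinct disjoint vertices and $Y=S\setminus(a\cup b)$ is connected, then $\{a,b\}$ is a gate.*

*Proof.* The surface $Y$ has genus $g-2$ and $p+4$ holes. Let $\mathcal C(Y)$ denote its curve graph, or its Farey graph if $Y$ is a four-holed sphere.

Every vertex $u\notin\{a,b\}$ has a nonempty subsurface projection $\pi_Y(u)\subset\mathcal C(Y)$ [MM2, §2]. It is $\{u\}$ if $u$ lies in $Y$, and otherwise it is obtained by surgering the arcs of $u\cap Y$ along the boundary.

Intersection numbers between curves of $\pi_Y(u)\cup\pi_Y(v)$ are bounded in terms of $i(u,v)$. Hence so is the diameter of this set. Adjacent vertices of $X$ have bounded intersection number, so there is $C>0$ such that
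$$\operatorname{diam}_{\mathcal C(Y)}\bigl(\pi_Y(x)\cup\pi_Y(y)\bigr)\le C\,d_{ab}(x,y)+C \tag{3}$$
for all vertices $x,y\notin\{a,b\}$.

Choose $\psi\in\Gamma$ supported on $Y$ and pseudo-Anosov there. Fix a vertex $x\notin\{a,b\}$. Since $\psi$ fixes $a$ and $b$,
$$d_a(x,\psi^nx)\le2d_a(x,b),\qquad d_b(x,\psi^nx)\le2d_b(x,a).$$
Both right-hand sides are finite by Lemma 5.1. On the other hand, $\pi_Y(\psi^nx)=\psi^n\pi_Y(x)$. By (3) and (F2), $d_{ab}(x,\psi^nx)$ is unbounded. ∎

**Proof of Theorem C.** Call a pair $\{a,b\}$ of distinct vertices *stable* if $fa$ and $fb$ are disjoint for every $f\in\mathrm{Aut}\,X$. Stable pairs are disjoint, and automorphisms take stable pairs to stable pairs. By (F8), it suffices to prove that every pair of distinct disjoint vertices is stable.

By Lemmas 5.2 and 5.3, this holds for pairs with connected complement. For the other pairs we use the following criterion.

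> $(*)$ Let $a,b$ be distinct vertices. Let $R$ be the set of vertices $c$ for which both $\{a,c\}$ and $\{b,c\}$ are stable. If only finitely many curves are disjoint from every member of $R$, then $\{a,b\}$ is stable.

To prove $(*)$, suppose that $fa$ crosses $fb$ for some $f\in\mathrm{Aut}\,X$. Let $T\in\Gamma$ be a nonzero power of $T_{fa}$, and put $\tau=f^{-1}Tf\in\mathrm{Aut}\,X$. For $c\in R$, the curve $fc$ is disjoint from $fa$, so $\tau c=c$. Hence $\{\tau^nb,c\}$ is stable for every $n$. By (F5) the curves $\tau^nb$ are pairwise distinct, and each is disjoint from all of $R$. This is a contradiction.

Now let $a,b$ be distinct disjoint vertices whose union separates $S$. There are two complementary components, which we call *sides*. Each is bordered by both $a$ and $b$. Their genera sum to $g-1\ge1$, so at most one side is planar. Let $m$ be the number of punctures of $S$ in the planar side, and put $m=0$ if neither side is planar. We prove that $\{a,b\}$ is stable by induction on $m$.

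Consider a side $Y$.

* Suppose that $Y$ has positive genus. If $c$ is nonseparating in $Y$, then $a\cup c$ and $b\cup c$ both have connected complement in $S$. So $c\in R$.
* Suppose that $Y$ is planar and $m\ge2$. Let $c$ be a nonperipheral curve in $Y$ that separates $a$ from $b$ within $Y$. Then $c$ is nonseparating in $S$. Each of $\{a,c\}$ and $\{b,c\}$ has a planar side with between $1$ and $m-1$ punctures. So $c\in R$ by induction.
* Otherwise $Y$ is planar and $m=1$, so $Y$ is a pair of pants.

In each of the first two cases, the curves described form a nonempty family invariant under the pure mapping class group of $Y$. They therefore fill $Y$: every essential arc and every nonperipheral curve of $Y$ crosses one of them.

Let $z$ be a curve disjoint from all of $R$. If $z$ crossed $a$ or $b$, it would contain an essential arc in a side of positive genus, which is impossible. So $z$ lies in a side. It must be peripheral there, so $z\in\{a,b\}$. By $(*)$, the pair $\{a,b\}$ is stable. ∎

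## 6. Exact intersection graphs and the systolic complex

**Lemma 6.1.** *The graph $\mathcal E_k(S)$ is connected if $g\ge2$, or if $k$ is even and $\xi(S)\ge2$.*

*Proof.* We treat four cases.

*Nonseparating curves, $g\ge2$.* Let $a,b$ be distinct curves of a cut system. Choose a curve $e$ meeting each of them exactly once. By (F5), the nonseparating curve $T_e^ka$ meets each of $a,b$ exactly $k$ times. So each cut system lies in one component. Cut systems related by an elementary move share a curve. By (F7), all nonseparating curves lie in one component.

*Nonseparating curves, $g=1$ and $k=2m$.* Here $p\ge2$. All pairs of curves meeting once are equivalent under homeomorphisms. By (F7), it therefore suffices to find one such pair with a common neighbour.

Let $a,b$ be the images of the coordinate axes in $\mathbb R^2/\mathbb Z^2$. Let $\alpha$ be the image of a segment of irrational slope from a point of $(0,1)^2$ to a point of $(m,m+1)^2$. It is an embedded arc that crosses each of $a,b$ exactly $m$ times, always in the same direction. Let $c$ bound a thin neighbourhood of $\alpha$.

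Place two punctures at the ends of $\alpha$. Place the other punctures away from this neighbourhood and from $a\cup b$. The arc $\alpha$ forms no bigons with $a$ or $b$, and hence neither does $c$. Thus $i(c,a)=i(c,b)=2m$.

*Separating curves, $g\ge1$ and $k=2m$.* Let $a$ be separating, and choose a nonseparating curve $t$ on one side of it. Take an arc on that side with both ends on $a$ that crosses $t$ once. Join it to an essential arc on the other side. This gives a curve $e$ with $i(e,t)=1$ and $i(e,a)=2$. By (F5), the nonseparating curve $T_e^mt$ meets $a$ exactly $2m$ times. So every separating curve has a nonseparating neighbour.

*Genus zero, $k=2m$.* Since $\mathcal C(S)$ is connected, it suffices to find a common neighbour for any two distinct disjoint curves $a,b$. They bound disjoint discs, each containing at least two punctures. Fill in all punctures of $S$ except two in each disc.

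In the resulting four-punctured sphere, $a$ and $b$ are parallel and essential. Choose a simple closed curve $c$ whose slope has determinant $m$ with their slope. Put it in minimal position with both curves, avoiding the filled punctures. It meets each of them in $2m$ points. Restoring the punctures creates no bigons, so $i(c,a)=i(c,b)=2m$ in $S$. ∎

**Proof of Corollary D.** Each graph is invariant under $\mathrm{Mod}^\pm(S)$, and its vertex set is coarsely dense in $\mathcal C(S)$. By Proposition 3.1, a mapping class that fixes every vertex fixes every curve. This gives injectivity. It remains to prove surjectivity.

For $g\ge2$, the graph $\mathcal N_k(S)$ is connected by (F7), and $\mathcal E_k(S)$ is connected by Lemma 6.1. So Theorem C applies to $\mathcal N_k(S)$ for all $k$, and to $\mathcal E_k(S)$ for odd $k$.

For even $k$ and $\xi(S)\ge2$, Lemmas 6.1 and 3.2 show that $\mathcal E_k(S)$ is a coarse curve graph. Theorem B and (F1) then complete cases 2 and 3. They also prove case 1 for $S\ne S_{1,2}$.

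Finally, let $S=S_{1,2}$ and $f\in\mathrm{Aut}\,\mathcal{SC}(S)$. Every curve is a vertex, and $f\in\mathrm{Aut}\,\mathcal C(S)$ by Theorem B. Let $P(c)$ now be the subgraph of $\mathcal{SC}(S)$ induced on the curves disjoint from $c$ and distinct from it. As before, $P(c)\cong P(fc)$.

If $c$ separates, then $P(c)$ is the Farey graph, which contains triangles.

If $c$ does not separate, a triangle in $P(c)$ would consist of three curves in the four-holed sphere $S\setminus c$ that pairwise meet twice. Such curves induce the three different partitions of the four holes into pairs. Only the curve that pairs the two punctures of $S$ is separating in $S$. The other two are nonseparating and meet twice, so they are not adjacent. Thus $P(c)$ has no triangles.

Hence $f$ preserves the set of separating curves, and it is induced by a homeomorphism by (F1). ∎
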